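\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\hn}{\hat{\nabla}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}

\title{\bf Near-horizon symmetries of extremal black holes\\ in higher-derivative gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Einstein gravity, a compact rotating extremal horizon must admit a rotational Killing field, and its near-horizon geometry has an enhanced symmetry, normally $SO(2,1)$. The proofs use the null energy condition, which is not available once higher-derivative terms are present. We prove that both statements hold to all orders in arbitrary covariant higher-derivative corrections to gravity coupled to gauge fields and charged scalars. The dimension and the horizon topology are arbitrary, and no rotational symmetry is assumed. For theories with second order field equations, such as Lovelock and Horndeski theories, we prove that the symmetry is exact at finite coupling, under pointwise conditions that hold whenever the horizon is weakly coupled. Both results follow from an identity for the symplectic current of a general near-horizon geometry. Explicit counterexamples show that exact symmetry can fail for equations of higher order, even at arbitrarily weak coupling.
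\end{abstract}

\section{Introduction}

The attractor mechanism for extremal black holes can be derived in any covariant theory of gravity, provided that the near-horizon solution has an $SO(2,1)$ symmetry \cite{sen,rotatt}. This symmetry is not kinematical. A general near-horizon geometry in $D=n+2$ dimensions can be written as
\be
\label{NH}
ds^2=\Gamma\left(A r^2dv^2+2dvdr\right)+\gamma_{ab}\left(dx^a+K^a r dv\right)\left(dx^b+K^b r dv\right),
\ee
where the functions $\Gamma>0$ and $A$, the vector field $K$ and the metric $\gamma$ live on a cross-section $H$ of the horizon. The function $\Gamma$ can be changed at will by rescaling $r$. The only automatic Killing fields are $\partial_v$ and $v\partial_v-r\partial_r$. We shall say that a solution has {\it enhanced symmetry} if $\Gamma$ can be chosen so that $A$ is constant and $K$ preserves $\gamma$, $\Gamma$ and the matter fields. For $A<0$ the geometry is then a fibration over $AdS_2$ with $SO(2,1)$ symmetry, as it is for extremal Kerr \cite{BH}. If $K\not\equiv0$ there is a rotational symmetry as well.

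Kunduri, Lucietti and Reall \cite{KLR} proved two theorems on this question, for gravity coupled to abelian vectors and neutral scalars in $D=4,5$. Both assume $D-3$ commuting rotational symmetries. The first derives enhanced symmetry from the two-derivative field equations. The second shows that it survives higher-derivative corrections order by order.

The first theorem has since been greatly strengthened. After extensions to other geometries of cohomogeneity one \cite{FKLR,L12}, Dunajski and Lucietti \cite{DL} removed the symmetry assumption for vacuum solutions in every dimension (see also \cite{CDKL}). Their ``intrinsic rigidity'' theorem was extended to Einstein-Maxwell theory in \cite{CKL}, and by Colling \cite{Colling} to all matter obeying the null energy condition. Kami\'nski and Szereszewski \cite{KS} have recently traced it to the Raychaudhuri equation.

These arguments need the null-null component of the Ricci tensor to have a sign, and higher-derivative terms do not respect this. The results known to us for extremal horizons in higher-derivative theories still assume cohomogeneity one \cite{KLR} or supersymmetry \cite{FGP}, and explicit constructions take the $AdS_2$ structure as an ansatz (e.g.\ \cite{GK}). Hollands, Ishibashi and Reall \cite{HIR} have proved a rigidity theorem in effective field theory, but it requires non-zero surface gravity, and a genericity condition if $D>4$.

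In this paper we remove the symmetry assumption from the higher-derivative problem. Let $\cA$ be a gauge field for a compact group, with field strength $\cF$, and let $\phi$ be scalars in any representation of this group. We consider, in any dimension $D\ge3$, the action
\be
\label{action}
S=S_2+\lambda\int d^Dx\sqrt{-g}\,L',
\ee
\be
S_2=\int d^Dx\sqrt{-g}\left(R-\frac12f_{ij}(\phi)\cD_\mu\phi^i\cD^\mu\phi^j-V(\phi)-\frac14g_{IJ}(\phi)\cF^I_{\mu\nu}\cF^{J\mu\nu}\right)+S_{\rm top}.
\ee
The couplings are gauge-invariant, $f_{ij}$ and $g_{IJ}$ are positive definite, and $V$ is arbitrary. $S_{\rm top}$ is a term $\int h_{IJ}(\phi)\cF^I\wedge\cF^J$ if $D=4$, or a Chern-Simons term for $\cA$ if $D$ is odd. $L'$ is any {\it covariant Lagrangian}, by which we mean a smooth gauge-invariant scalar built from the metric, the volume form, $\phi$, $\cF$, the Riemann tensor and finitely many of their covariant derivatives. It may depend smoothly on $\lambda\in[-1,1]$. An infinite derivative expansion $\sum\lambda^jL_j$ is included by truncating it at an arbitrarily high order.

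Throughout, $H$ is compact, connected and oriented, without boundary. We write $Z$ for the collection of tensors on $H$ that measures the failure of enhanced symmetry: the non-constant part of $A$, and the Lie derivatives of the other fields along $K$. It is defined in (\ref{Z}) below.

\bigskip
\noindent{\bf Theorem 1.} Consider near-horizon fields in the theory (\ref{action}), and choose $\Gamma$ so that $K$ is divergence-free (this is always possible).
\begin{enumerate}
\item[(i)] If the fields depend smoothly on $\lambda$ and satisfy the field equations up to ${\cal O}(\lambda^N)$, then $Z={\cal O}(\lambda^N)$. In particular, a perturbative solution has enhanced symmetry to all orders in $\lambda$, and a solution analytic in $\lambda$ has it exactly.
\item[(ii)] For any set of exact solutions whose data are uniformly bounded with all derivatives, $Z={\cal O}(\lambda^N)$ for every $N$. No regularity in $\lambda$ is needed.
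\end{enumerate}

\noindent{\it Remarks}:
\begin{enumerate}
\item Part (i) extends the second theorem of \cite{KLR}. The rotational symmetries assumed there are not needed, and for a rotating horizon the existence of a Killing field on $H$ is now a conclusion. At $\lambda=0$ the statement is known \cite{DL,Colling}.
\item Suppose that $V\le0$, and that at $\lambda=0$ the horizon is rotating or (for $D\ge4$) carries some gauge flux. Then $A<0$ for small $\lambda$, so the symmetry is $SO(2,1)$. See (\ref{sign}).
\end{enumerate}

Theorem 1 allows symmetry breaking that is smaller than every power of $\lambda$. Our second result excludes this for field equations of second order. It involves no expansion, and the theory need not be close to Einstein gravity.

\bigskip
\noindent{\bf Theorem 2.} Consider a covariant Lagrangian for $(g,\cA,\phi)$, possibly supplemented by $S_{\rm top}$, whose field equations contain at most two derivatives of $g$, $\cA$ and $\phi$. Suppose that, for some near-horizon solution, the principal symbol satisfies the algebraic conditions (P1)--(P3) of section \ref{sec:second} at each point of $H$. Then the solution has enhanced symmetry. The conditions hold whenever the orthonormal components of the symbol on $H$ differ from those of $S_2$ by less than a constant that depends only on $D$ and the number of fields.
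\bigskip

For example, in Einstein-Gauss-Bonnet theory every near-horizon solution with $|\lambda|\,|{\rm Riem}|<c_D$ on $H$ has enhanced symmetry, where $c_D>0$ depends only on $D$.

Neither theorem can be turned into an exact statement for all theories. We construct a theory of the form (\ref{action}), and a sequence of exact solutions with $\lambda\to0$, that converge smoothly to the near-horizon geometry of a black ring but do not have enhanced symmetry. A second example, with curvature of order $1/\lambda$, has no symmetry on $H$ at all. This bears on the question, raised in \cite{KLR}, of horizons that exist only because of the higher-derivative terms.

The idea of the proofs is as follows. We show that a certain null-null component of the gravitational field equation, integrated over $H$, equals the flux of the symplectic current evaluated on two pure gauge perturbations. These are generated by the two vector fields that would be Killing if the symmetry were enhanced. The integral is therefore {\it quadratic} in $Z$ in every covariant theory. For $S_2$ it is the positive expression found in \cite{DL,Colling}, and the corrections cannot compete with it.

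Section 2 contains the proofs and section 3 the examples. Curvature calculations are in the Appendix.

\section{Enhanced symmetry}

\subsection{Near-horizon fields}

The near-horizon limit of an extremal horizon in Gaussian null coordinates gives \cite{KLreview,Colling}
\be
\label{GNC}
ds^2=\rho^2Fdv^2+2dvd\rho+2\rho h_adx^adv+\gamma_{ab}dx^adx^b,\qquad \cA=a+\rho\,\psi_0\,dv,\qquad\phi=\phi(x).
\ee
Here $a$ is a connection on a principal bundle over $H$, with curvature $b$, and $\psi_0$ is an adjoint scalar. All coefficients are smooth and independent of $v$ and $\rho$. We take (\ref{GNC}) as the definition of near-horizon fields, and write $\Phi=(g,\cA,\phi)$. The horizon is called {\it rotating} if $h$ is not exact.

For any function $\Gamma>0$ on $H$, setting $\rho=\Gamma r$ gives the metric (\ref{NH}) and $\cA=a+r\psi dv$, with
\be
\label{K}
K_a=\Gamma h_a+\partial_a\Gamma,\qquad A=\Gamma F-\Gamma^{-1}|K|^2,\qquad\psi=\Gamma\psi_0 .
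\ee
Thus $K\not\equiv0$ on a rotating horizon. We identify $H$ with the surface $v=r=0$. The connection of $\gamma$ is $\hn$, and $\int_H$ includes the measure $\sqrt\gamma\,d^nx$ unless $d^nx$ is written explicitly. Note that $\sqrt{-g}=\Gamma\sqrt\gamma$ in the coordinates $(v,r,x^a)$.

To choose $\Gamma$ we use the following fact \cite[Lemma 4.1]{AMS}: a second order linear elliptic operator on functions on $H$, with smooth real coefficients, has a real eigenvalue whose eigenspace is spanned by a positive function. Apply this to $\Gamma\mapsto\hn^a(\Gamma h_a+\hn_a\Gamma)$. Integration over $H$ shows that the eigenvalue is zero. Hence there is a $\Gamma>0$, unique up to scale, with $\hn\cdot K=0$ \cite{LR,DL}. We fix the scale by $\int_H\Gamma=\int_H1$. The operator has index zero, one-dimensional kernel, and range equal to the functions of zero mean. So the implicit function theorem shows that $\Gamma$ depends smoothly, or analytically, on any parameter on which $(\gamma,h)$ does. We leave $\Gamma$ arbitrary until section \ref{sec:hd}.

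We use the dual bases
\begin{align}
e^+&=dv,& e^-&=dr+\tfrac12Ar^2dv,& e^a&=dx^a+K^ardv,\nonumber\\
e_+&=\partial_v-\tfrac12Ar^2\partial_r-rK,& e_-&=\partial_r,& e_a&=\partial_a,
\end{align}
in which $ds^2=2\Gamma e^+e^-+\gamma_{ab}e^ae^b$. The fields are invariant under $\partial_v$ and $B=v\partial_v-r\partial_r$, and so is any tensor constructed covariantly from them. Say that a component of such a tensor, with all indices lowered, has {\it weight} $j$ if it has $j$ more $+$ indices than $-$ indices. It then equals $r^j$ times a tensor on $H$. By smoothness at $r=0$, components of negative weight vanish.

To let vector fields act on the matter fields we lift them to the principal bundle. We lift $\partial_v$ and $\partial_r$ trivially, and we lift $K$ by requiring $\cA(K)=\psi$. For a constant $A_0$, define $Z=(\sigma,\beta,\chi,u,\alpha)$ by
\be
\label{Z}
\sigma=\cL_K\gamma,\quad\beta=\cL_Ka=i_Kb+\cD\psi,\quad\chi=\cL_K\phi=K^a\cD_a\phi-\psi\phi,\quad u=K(\log\Gamma),\quad\alpha=A-A_0 .
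\ee
Enhanced symmetry means that $Z=0$ for some $\Gamma$ and $A_0$. The matter fields have components
\be
\label{mattercomp}
\cF_{+a}=-r\beta_a,\qquad\cF_{+-}=-\psi,\qquad\cF_{ab}=b_{ab},\qquad\cD_+\phi=-r\chi .
\ee
The candidate for the extra Killing field is the usual one \cite{DL,KS},
\be
\xi=\partial_r+A_0\left(\tfrac12v^2\partial_v-vr\partial_r\right)-vK .
\ee
It commutes with $K$. We shall need its action when it is not Killing.

\bigskip
\noindent{\bf Lemma 1.} The perturbations $\Phi_K=\cL_K\Phi$ and $\Phi_\xi=\cL_\xi\Phi$ are linear in $Z$:
\begin{align}
\Phi_K&=\left(\sigma_{ab}e^ae^b+2\Gamma u\,e^+e^-+\Gamma K(\alpha)r^2dv^2,\ \beta_ae^a,\ \chi\right),\label{PhiK}\\
\Phi_\xi&=-v\,\Phi_K+\left(2\Gamma\alpha\,r\,dv^2,\ 0,\ 0\right).\label{Phixi}
\end{align}

\noindent{\it Proof.} Equation (\ref{PhiK}) follows from the definitions, on writing $\cA=a+a(K)rdv$. Put $\xi_0=\xi+vK$. One checks that $\xi_0$ preserves $A_0r^2dv^2+2dvdr$ and that $\cL_{\xi_0}(rdv)=dv$. For a 1-form $\eta$ we have $\cL_{vK}\eta=v\cL_K\eta+\eta(K)dv$. Hence the derivation $\cL_\xi+v\cL_K$ annihilates functions on $H$, and also $\eta_ae^a$ for every 1-form $\eta$ on $H$. The same holds on the bundle, so it annihilates $\phi$ and $\cA$. Furthermore
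\be
\label{rules}
(\cL_\xi+v\cL_K)(rdv)=dv,\qquad(\cL_\xi+v\cL_K)(2e^+e^-)=2\alpha\,r\,dv^2 .
\ee
This gives (\ref{Phixi}). $\Box$
\bigskip

If $Z=0$ then $\partial_v$, $B$, $\xi$ and $K$ preserve all the fields. $K$ commutes with the others, and
\be
[\partial_v,B]=\partial_v,\qquad[B,\xi]=\xi,\qquad[\partial_v,\xi]=A_0B-K .
\ee
For $A_0\neq0$, the fields $\partial_v$, $\xi$ and $B-K/A_0$ generate $so(2,1)$. For $A_0=0$ we obtain the 2d Poincar\'e algebra, centrally extended by $K$. If $K\not\equiv0$, the closure of its flow in the isometry group of $H$ is a torus, so there is a $U(1)$ isometry. We work with Lie algebras; the passage to global coordinates is described in \cite{KLR,Colling}.

\subsection{An identity for covariant theories}

In this subsection $L$ is any covariant Lagrangian, $\Gamma$ and $A_0$ are arbitrary, and no field equation is imposed. Under a perturbation $X=(\delta g,\delta\cA,\delta\phi)$,
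\be
\label{var}
\delta_X(\sqrt{-g}L)=\sqrt{-g}\,\cE\cdot X+\partial_\mu\vartheta^\mu(\Phi;X),\qquad\cE\cdot X=E^{\mu\nu}\delta g_{\mu\nu}+E^\mu_I\delta\cA^I_\mu+E_i\delta\phi^i .
\ee
The vector density $\vartheta$ is local and linear in $X$. It is covariant and gauge-invariant if we integrate by parts using covariant derivatives \cite{IW,Prabhu}. The symplectic current is
\be
\omega^\mu(X,Y)=\delta_X\vartheta^\mu(\Phi;Y)-\delta_Y\vartheta^\mu(\Phi;X),
\ee
where the variations act only on $\Phi$. For near-horizon fields we define a 1-form $t$ and a function $\tau$ on $H$ by
\be
E_{+a}=r\,t_a,\qquad E_{++}=r^2\tau .
\ee

\noindent{\bf Lemma 2.} $t$ and $\tau$ are given by linear differential operators of finite order acting on $Z$. The coefficients are smooth functions of the near-horizon data and finitely many of their derivatives.
\bigskip

\noindent{\it Proof.} The tensor $E_{\mu\nu}$ has the form $2E_{+-}e^+e^-+E_{ab}e^ae^b+2t_ae^a\,rdv+\tau(rdv)^2$. By (\ref{rules}),
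\be
\cL_\xi E\,\big|_{v=0}=2t_ae^adv+2r(\tau+\alpha E_{+-})dv^2 .
\ee
By covariance, the left side is the linearisation of $E_{\mu\nu}$ applied to $\Phi_\xi$. This is linear in $Z$ by Lemma 1. $\Box$
\bigskip

This is not yet enough, since a correction linear in $Z$ could balance the quadratic terms coming from $S_2$. The next lemma shows that the linear part of $\tau$ integrates to zero.

\bigskip
\noindent{\bf Lemma 3.} For any near-horizon fields,
\be
\label{identity}
2\int_H\tau=-\int_H\Gamma\,\cE\cdot\Phi_K=\int_H\omega^r(\Phi_\xi,\Phi_K)\,d^nx .
\ee
The first equality remains true if $S_{\rm top}$ is added to the action.
\bigskip

\noindent{\it Proof.} For a lifted vector field $\eta$, invariance under diffeomorphisms and gauge transformations gives the off-shell Noether identity
\be
\label{noether}
\cE\cdot\cL_\eta\Phi=\nabla_\mu\cJ^\mu(\eta),\qquad\cJ^\mu(\eta)=2E^{\mu\nu}\eta_\nu+E^\mu_I\cA^I(\eta).
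\ee
Indeed, the difference of the two sides contains no derivative of $\eta$, and its integral vanishes whenever $\eta$ has small compact support. This argument also applies to $S_{\rm top}$.

The currents $\cJ(\partial_v)$ and $\cJ(K)$ are independent of $v$. Invariance of $\Phi$ under $B$ implies $\cJ^r(\partial_v)\propto r^2$ and $\cJ^r(K)\propto r$. Multiply (\ref{noether}) by $\Gamma$ and integrate over a surface of constant $v$ and $r$. For $\eta=\partial_v$ and $\eta=K$ respectively, we find
\be
\label{twocurrents}
\int\Gamma\cJ^r(\partial_v)=0,\qquad\int\Gamma\cJ^r(K)=r\int_H\Gamma\,\cE\cdot\Phi_K .
\ee
Now $\nabla r=\Gamma^{-1}(e_+-\frac12Ar^2e_-)$, $\partial_v=e_++\frac12Ar^2e_-+rK$ and $\cA(\partial_v)=r\cA(K)$. Since $E_{--}=0$ and the $E_{+-}$ terms cancel,
\be
\cJ^r(\partial_v)=2\Gamma^{-1}r^2\tau+r\cJ^r(K).
\ee
Together with (\ref{twocurrents}) this proves the first equality.

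Next take $X=\Phi_K$ in (\ref{var}). The left side is $\partial_a(\sqrt{-g}LK^a)$, and $\vartheta(\Phi;\Phi_K)$ is independent of $v$. Therefore
\be
\label{step}
-\int_H\Gamma\,\cE\cdot\Phi_K=\int_H\partial_r\vartheta^r(\Phi;\Phi_K)\,d^nx .
\ee
The Lie derivative of a vector density is $(\cL_\eta\vartheta)^\mu=\partial_\nu(\eta^\nu\vartheta^\mu)-\vartheta^\nu\partial_\nu\eta^\mu$. On $H$ we have $\xi=\partial_r$, $\partial_\nu\xi^\nu=0$ and $\partial_\nu\xi^r=0$. Hence the integrand on the right of (\ref{step}) is the $r$-component of $\cL_\xi[\vartheta(\Phi;\Phi_K)]$. Covariance of $\vartheta$ gives
\begin{align}
\cL_\xi[\vartheta(\Phi;\Phi_K)]&=\delta_{\Phi_\xi}\vartheta(\Phi;\Phi_K)+\vartheta(\Phi;\cL_\xi\Phi_K),\\
\cL_K[\vartheta(\Phi;\Phi_\xi)]&=\delta_{\Phi_K}\vartheta(\Phi;\Phi_\xi)+\vartheta(\Phi;\cL_K\Phi_\xi).
\end{align}
The final terms agree because $[\xi,K]=0$, so the difference of the two lines is $\omega(\Phi_\xi,\Phi_K)$. The $r$-component of the second line is $\partial_a(K^a\vartheta^r(\Phi;\Phi_\xi))$, which integrates to zero over $H$. This proves the second equality. $\Box$
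\bigskip

Since $\Phi_K=-\partial_v\Phi_\xi$, the last integral in (\ref{identity}) has the form of the horizon flux of the canonical energy \cite{HW} of $\Phi_\xi$. It plays the role taken by the entropy current in the non-extremal argument of \cite{HIR}.

\subsection{Higher derivative corrections}
\label{sec:hd}

We now prove Theorem 1. Choose $\Gamma$ so that $\hn\cdot K=0$, and let $A_0$ be the mean of $A$ over $H$. Fix $H$, the bundle, a reference metric and a reference connection. We call a set of data {\it bounded} if $\gamma$, $\gamma^{-1}$, $\Gamma$, $\Gamma^{-1}$, $K$, $A$, $a$, $\psi$ and $\phi$ are bounded in $C^j$ for each $j$. A family depending smoothly on $\lambda$ in a compact interval is bounded. We write $\|\cdot\|_j$ for the norm of the Sobolev space of order $j$ on $H$. By $\|\cE\|_0$ we mean the $L^2$ norm of the components of the field equations of (\ref{action}), with their powers of $r$ removed.

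\bigskip
\noindent{\bf Lemma 4.} There is an integer $m\ge1$, depending only on $L'$, with the following property. For each bounded set of data there is a constant $C$ such that, on this set and for $|\lambda|\le1$,
\be
\label{estimate}
\|Z\|_0\le C\left(|\lambda|^{1/2}\|Z\|_m+\|\cE\|_0\right).
\ee

\noindent{\it Proof.} For $S_2$ we have
\[
E_{\mu\nu}=-R_{\mu\nu}+\tfrac12f_{ij}\cD_\mu\phi^i\cD_\nu\phi^j+\tfrac12g_{IJ}\cF^I_{\mu\kappa}\cF^J_\nu{}^\kappa+(\ldots)g_{\mu\nu}.
\]
Let $t'$ and $\tau'$ be the contributions of $L'$. Using (\ref{mattercomp}), (\ref{Rpp}) and (\ref{Rpa}), the full theory has
\begin{align}
\tau&=\tfrac12\hn\cdot(\Gamma\hn\alpha+\alpha K)+q+\lambda\tau',\qquad q=\tfrac14|\sigma|^2+\tfrac12|\beta|^2+\tfrac12|\chi|^2,\label{tau}\\
t_a&=-\tfrac12\left(\hn_au-\Gamma^{-1}uK_a\right)-\hn_a\alpha+\tfrac12\hn^b\sigma_{ab}+l_a(\sigma,\beta,\chi)+\lambda t'_a.\label{ta}
\end{align}
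The norms in $q$ use $\gamma$, $g_{IJ}$ and $f_{ij}$, and $l_a$ is linear and algebraic in its arguments. By Lemmas 1, 2 and 3 applied to $L'$, we can choose $m$ so that
\be
\label{bounds}
\|t'\|_0+\|\tau'\|_0\le C\|Z\|_m,\qquad\Big|\int_H\tau'\Big|\le C\|Z\|_m^2 .
\ee
On $H$, $\Phi_K$ is algebraic in $Z$. So the first equality of (\ref{identity}), applied to the full action, gives $|\int_H\tau|\le C\|\cE\|_0\|Z\|_0$. Put
\be
M^2=|\lambda|\,\|Z\|_m^2+\|\cE\|_0\|Z\|_0+\|\cE\|_0^2 .
\ee
We bound each part of $Z$ by $M$ in turn.

First integrate (\ref{tau}) over $H$. This gives $\int_Hq\le CM^2$, and hence $\|\sigma\|_0+\|\beta\|_0+\|\chi\|_0\le CM$.

Next multiply (\ref{tau}) by $\alpha$ and integrate. The term containing $K$ drops out because $\hn\cdot K=0$, leaving
\be
\frac12\int_H\Gamma|\hn\alpha|^2=\int_H\alpha\,(q+\lambda\tau'-\tau)\le CM^2 .
\ee
Here we used that $\alpha$ is uniformly bounded and $q\ge0$. Since $\alpha$ has zero mean, the Poincar\'e inequality gives $\|\alpha\|_1\le CM$.

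Finally consider $u$. We have $\int_H\Gamma u=\int_HK(\Gamma)=0$. The operator $y\mapsto-\hn\cdot(\Gamma\hn y+yK)$ has quadratic form $\int_H\Gamma|\hn y|^2$, so it is coercive on functions of zero mean. By the Lax-Milgram theorem and elliptic regularity, there is a function $y$ with
\be
\hn\cdot(\Gamma\hn y+yK)=\Gamma u,\qquad\|y\|_2\le C\|u\|_0 .
\ee
Multiplying by $u$ and integrating by parts,
\be
\int_H\Gamma u^2=-\int_H\Gamma\,\hn^ay\left(\hn_au-\Gamma^{-1}uK_a\right).
\ee
Substitute for the bracket from (\ref{ta}), and move the derivative in $\hn^b\sigma_{ab}$ onto $\Gamma\hn^ay$. The right side is then at most
\[
C\|y\|_2\left(\|\sigma\|_0+\|\beta\|_0+\|\chi\|_0+\|\alpha\|_1+|\lambda|\,\|Z\|_m+\|\cE\|_0\right)\le C\|u\|_0M .
\]
Hence $\|u\|_0\le CM$. We have shown that $\|Z\|_0^2\le CM^2$. Absorbing the term $\|\cE\|_0\|Z\|_0$ by Young's inequality gives (\ref{estimate}). $\Box$

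\bigskip
\noindent{\it Proof of Theorem 1.} (i) $Z$ is smooth in $\lambda$. Suppose that its first non-vanishing Taylor coefficient occurs at order $j<N$. Then the left side of (\ref{estimate}) is bounded below by a positive multiple of $|\lambda|^j$ for small $\lambda$, while the right side is ${\cal O}(|\lambda|^{j+1/2})$. This is a contradiction, so $Z={\cal O}(\lambda^N)$ together with all its derivatives on $H$. For a formal power series solution, apply this to its truncations. For an analytic solution, $Z$ is analytic in $\lambda$ with vanishing Taylor series, so $Z=0$.

(ii) Now $\cE=0$. For $p>m$, use the interpolation inequality $\|Z\|_m\le C\|Z\|_0^{1-m/p}\|Z\|_p^{m/p}$ in (\ref{estimate}). Since $\|Z\|_p$ is bounded, we obtain $\|Z\|_0\le C_p|\lambda|^{p/2m}$. As $p$ is arbitrary, a second interpolation and Sobolev embedding give $\|Z\|_{C^j}\le C_{j,N}|\lambda|^N$ for all $j$ and $N$. $\Box$
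\bigskip

The sign of $A_0$ is found as in \cite{KLR}. Integrating (\ref{Rpm}) and using the field equation gives
\be
\label{sign}
A_0\int_H1=-\int_H\left(\frac{|K|^2}{2\Gamma}+\frac{(n-1)|\psi|^2}{2n\Gamma}+\frac{\Gamma|b|^2}{4n}-\frac{\Gamma V}{n}\right)+{\cal O}(\lambda),
\ee
which justifies Remark 2 of the Introduction.

\subsection{Theories with second order equations}
\label{sec:second}

Suppose now that $\cE$ contains at most two derivatives of the fields. In normal coordinates and radial gauge one sees that its orthonormal components are fixed smooth functions of the components of
\be
\label{list}
\cR=\left(\phi,\ \cD_\mu\phi,\ \cF_{\mu\nu},\ \cD_{(\mu}\cD_{\nu)}\phi,\ \cD_\kappa\cF_{\mu\nu},\ {\rm Riem}\right).
\ee
The principal symbol $\cP(\zeta)=\cP^{\mu\nu}\zeta_\mu\zeta_\nu$ is defined by
\be
X\cdot\delta_Y\cE=\cP^{\mu\nu}(X,\partial_\mu\partial_\nu Y)+\mbox{lower order terms},\qquad\cP^{\mu\nu}=\cP^{\nu\mu}.
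\ee
It receives no contribution from $S_{\rm top}$. It is symmetric in its two arguments because the equations come from an action. Second derivatives of the metric enter only through the Riemann tensor, so for a metric perturbation $Y$ the symbol depends only on $\zeta_{[\mu}Y_{\nu][\kappa}\zeta_{\pi]}$. Writing $\zeta\eta$ for the symmetric product of two covectors, regarded as a metric perturbation, we deduce
\be
\label{gauge}
\cP(\zeta)(X,\zeta\eta)=0,\qquad\cP(\zeta)(X,\eta^2)=\cP(\eta)(X,\zeta^2).
\ee

We need three parts of the symbol on $H$. We define them in the coordinates (\ref{GNC}), so they do not depend on $\Gamma$. Call a perturbation {\it tangential} if it has the form $(X_{ab}dx^adx^b,X_adx^a,X_0)$, and {\it transverse} if it has the form $(\eta_adx^ad\rho,\,c\,d\rho,\,0)$. Set
\be
s(X)=\cP^{\rho\rho}(X,dv^2),\qquad\cQ(X,Y)=\cP^{\rho v}(X,Y),\qquad\cN(X,Y)=\cP^{vv}(X,Y).
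\ee
For a tangential perturbation of the metric alone, write $s(X)=s^{ab}X_{ab}$. The conditions of Theorem 2 are:
\begin{enumerate}
\item[(P1)] $s^{ab}$ is positive definite.
\item[(P2)] $\cQ$ is positive definite on the tangential perturbations with $s(X)=0$.
\item[(P3)] $\cN$ is non-degenerate on the transverse perturbations.
\end{enumerate}
For $S_2$, the linearised Einstein, Yang-Mills and scalar equations give
\be
s=\tfrac12X^a{}_a,\qquad\cQ=\tfrac12\left(X_{ab}X^{ab}-(X^a{}_a)^2\right)+|X_a|^2+|X_0|^2,\qquad\cN=-\tfrac14|\eta|^2-|c|^2 ,
\ee
so all three conditions hold. They are open conditions. In bases orthonormal with respect to $\gamma$, $f_{ij}$ and $g_{IJ}$, these values depend only on $D$ and the number of fields. This proves the last sentence of Theorem 2. Smallness of the corrections to the symbol is the kind of weak coupling condition used in the initial value problem \cite{PR}.

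For second order theories the identity of Lemma 3 contains no derivatives of $Z$.

\bigskip
\noindent{\bf Lemma 5.} Let $k$ be the tangential perturbation $(\sigma,\beta,\chi)$. For any near-horizon fields, any $\Gamma>0$ and any $A_0$,
\be
\label{algebraic}
2\int_H\tau=\int_H\left[\cQ(k,k)-2(u+A-A_0)\,s(k)\right].
\ee
In particular $\int_Hs(k)=0$ for every $\Gamma$.
\bigskip

\noindent{\it Proof.} We may drop $S_{\rm top}$, which contributes to neither side. The antisymmetrised second variation of (\ref{var}) is
\be
\partial_\mu\omega^\mu(X,Y)=X\cdot\delta_Y(\sqrt{-g}\,\cE)-Y\cdot\delta_X(\sqrt{-g}\,\cE).
\ee
The linearised operator is thus formally self-adjoint, and it is of second order. By Green's formula the right side is also the divergence of
\be
\tilde\omega^\mu(X,Y)=\sqrt{-g}\left[\cP^{\mu\nu}(X,\cD_\nu Y)-\cP^{\mu\nu}(Y,\cD_\nu X)+W^\mu(X,Y)\right],
\ee
with $W^\mu$ algebraic and antisymmetric. So $J=\omega-\tilde\omega$ is antisymmetric, is conserved for all $X$ and $Y$, and has coefficients independent of $v$.

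We claim that $J$ does not contribute to (\ref{identity}). Let $\kappa(r)$ have compact support and equal $1$ near $r=0$. Let $j^\mu(v,r)=\int J^\mu(\kappa\Phi_\xi,\kappa\Phi_K)\,d^nx$ for $\mu=v,r$. Since $\partial_v\Phi_\xi=-\Phi_K$ and $\partial_v\Phi_K=0$, antisymmetry gives $\partial_vj^v=0$. Conservation then gives $\partial_rj^r=0$. But $j^r$ vanishes for large $r$, so it vanishes at $r=0$, as claimed.

On $H$ we have $\Phi_\xi=0$, and by (\ref{Phixi}) its only non-zero first derivatives are $\partial_v\Phi_\xi=-\Phi_K$ and $\partial_r\Phi_\xi=2\Gamma\alpha\,dv^2$. Using $d\rho=\Gamma dr$ on $H$, we obtain
\be
\label{omegatilde}
\tilde\omega^r(\Phi_\xi,\Phi_K)=\sqrt\gamma\left[\cQ(\Phi_K,\Phi_K)-2\alpha\,s(\Phi_K)\right],\qquad\Phi_K=k+2u\,dvd\rho .
\ee
Take $\zeta=d\rho+\epsilon\,dv$ and $\eta=dv$ in the first equation of (\ref{gauge}). At order $\epsilon^0$, with $X=dv^2$, it gives $s(dvd\rho)=0$. At order $\epsilon$ it gives $\cQ(X,2dvd\rho)=-s(X)$. Substituting these into (\ref{omegatilde}) and using Lemma 3 gives (\ref{algebraic}). The left side of (\ref{algebraic}) is independent of $A_0$, so $\int_Hs(k)=0$. $\Box$

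\bigskip
\noindent{\it Proof of Theorem 2.} We first choose $\Gamma$. By (\ref{K}) and (\ref{Z}), the map $\Gamma\mapsto s(k)$ is a linear second order operator with principal part $2s^{ab}\hn_a\hn_b\Gamma$. It is elliptic by (P1), so there is a $\Gamma>0$ with $s(k)=\mu\Gamma$ for a real constant $\mu$. Since $\int_Hs(k)=0$, we have $\mu=0$. For this $\Gamma$, therefore, $s(k)=0$ everywhere. On a solution $\tau=0$, so (\ref{algebraic}) becomes $\int_H\cQ(k,k)=0$. By (P2),
\be
\sigma=\beta=\chi=0 .
\ee

It remains to deal with $A$ and $u$. Use the null frame consisting of $e_+$, $\Gamma^{-1}e_-$ and an orthonormal frame for $\gamma$. The components of (\ref{list}) are $\cR=\cR_0+r\cR_1+r^2\cR_2$, where $\cR_j$ contains those of weight $j$. In the Appendix we show that the only possible non-zero entries of $\cR_1$ come from $\cD_+\cF_{+-}$ and $R_{+-+a}$, and that the latter is a non-zero multiple of
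\be
\label{w}
w_a=\hn_a\left(A+\tfrac12u\right)-\tfrac12\Gamma^{-1}uK_a .
\ee
These are precisely the entries of $\cR$ that are changed on $H$ by a perturbation $\frac12v^2Y$ with $Y$ transverse. Hence $\cR_1$ equals the change produced by such a $Y$, whose metric part $\eta_a$ is a non-zero multiple of $w_a$. Expand the equations $E_{+a}=0$ and $E_{I+}=0$ to first order in $r$. They state that $\cN(X,Y)=0$ for every transverse $X$. By (P3), $Y=0$. Thus $\cR_1=0$ and $w=0$.

As $\cR_1=0$, the coefficient of $r^2$ in $E_{++}$ is linear in $\cR_2$. By (\ref{Rpapb}) and (\ref{mattertwo}), the entries of $\cR_2$ are linear in $\hn A$, apart from a term $-\frac12\Gamma\hn_a\hn_bA$ in $R_{+a+b}$. To find the coefficient of this term, let $\zeta$ be a covector on $H$. A metric perturbation with second derivatives $\zeta_a\zeta_b\,dv^2$ changes $R_{+a+b}$ by $-\frac12\zeta_a\zeta_b$. It changes $E_{++}$ by $\cP(\zeta)(d\rho^2,dv^2)$, which equals $s^{ab}\zeta_a\zeta_b$ by symmetry of $\cP$ and the second equation of (\ref{gauge}). Therefore
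\be
0=\tau=\Gamma s^{ab}\hn_a\hn_bA+U^a\hn_aA
\ee
for some smooth vector field $U$ on $H$. By (P1) and the strong maximum principle, $A$ is constant, and we take $A_0=A$.

The equation $w=0$ now reads $\hn_au=\Gamma^{-1}uK_a$. Along any curve in $H$ this is a homogeneous linear ODE for $u$. Since $u=K(\log\Gamma)$ vanishes at a maximum of $\Gamma$, it vanishes everywhere. Hence $Z=0$. $\Box$

\section{Examples}

\subsection{Einstein-Gauss-Bonnet theory}

Let $L=R-2\Lambda+\lambda(R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\kappa\pi}R^{\mu\nu\kappa\pi})$. In terms of generalised Kronecker deltas, the symbol is
\be
\cP(\zeta)(X,Y)=-\frac12\left(\delta^{\mu_1\mu_2\mu_3}_{\nu_1\nu_2\nu_3}+\lambda\,\delta^{\mu_1\ldots\mu_5}_{\nu_1\ldots\nu_5}R^{\nu_4\nu_5}{}_{\mu_4\mu_5}\right)X_{\mu_1}{}^{\nu_1}\,\zeta_{\mu_2}\zeta^{\nu_2}\,Y_{\mu_3}{}^{\nu_3}.
\ee
This gives $s^{ab}=\frac12\gamma^{ab}-2\lambda\hat G^{ab}$, where $\hat G^{ab}$ is the Einstein tensor of $\gamma$. Thus $s$ is the first variation of the Wald entropy, which is proportional to $\int_H(1+2\lambda\hat R)$.

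On $H$ the Riemann tensor has only components of weight zero. Let $|{\rm Riem}|$ be their Euclidean norm in the null frame used above. The correction to the symbol is linear in $\lambda\,{\rm Riem}$, so (P1)--(P3) hold if $|\lambda|\,|{\rm Riem}|<c_D$. Every such solution has enhanced symmetry, and has a $U(1)$ isometry if it is rotating. No bound on derivatives of the curvature is needed, and the solution need not be connected to one with $\lambda=0$. The other Lovelock theories and the Horndeski theories are covered by Theorem 2 in the same way.

\subsection{Symmetry breaking beyond all orders}

Five-dimensional Einstein-Maxwell theory, $L=R-\frac14\cF^2$, has the near-horizon solution
\be
\tilde g=-r^2dv^2+2dvdr+(dz+rdv)^2+d\Omega_2^2,\qquad\cF=\sqrt3\,{\rm vol}(S^2),\qquad z\sim z+2\pi .
\ee
This is locally $AdS_3\times S^2$ with radii $2$ and $1$, the near-horizon geometry of a supersymmetric black ring \cite{KLreview}. On functions of $z$, the wave operator is $\tilde\Box=\partial_z^2-\partial_z$.

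Introduce a neutral scalar, and define a theory of $(g,\cA,\phi)$ by
\be
S=\int d^5x\sqrt{-\tilde g}\left(\tilde R-\frac14\cF^2-\frac12(\partial\tilde\phi)^2\right),\qquad\tilde g=e^{\lambda\phi}g,\qquad\tilde\phi=\left[(1+\lambda\tilde\Box)^2+\lambda\right]\phi ,
\ee
where indices are contracted with $\tilde g$. This is of the form (\ref{action}), and $\phi$ is a canonical massless scalar at $\lambda=0$. The last term of the action is quadratic in $\tilde\phi$. Hence we have a solution whenever $\tilde\phi=0$ and $(\tilde g,\cF)$ solves the Einstein-Maxwell equations.

Take $\lambda=1/j^2$ with $j$ a positive integer. On $e^{ijz}$ the operator $1+\lambda\tilde\Box$ has eigenvalue $-i/j$, whose square is $-\lambda$. Therefore
\be
\label{counter}
\phi=e^{-j}\cos jz,\qquad g=e^{-\lambda\phi}\tilde g
\ee
is an exact near-horizon solution with $H=S^1\times S^2$. As $j\to\infty$, its data converge with all derivatives to those of $\tilde g$.

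The square of the Weyl tensor of $\tilde g$ is a non-zero constant, so that of $g$ is proportional to $e^{2\lambda\phi}$. A Killing field of $g$ must therefore annihilate $z$, and so it is a Killing field of $\tilde g$. With $\varrho=re^z$ we have $\tilde g=dz^2+2e^{-z}dvd\varrho+d\Omega_2^2$. The local Killing fields of this metric that annihilate $z$ are spanned by the rotations of $S^2$, $\partial_v$, $B$ and $\partial_\varrho=e^{-z}\partial_r$. The last is not periodic in $z$. Hence the only global Killing fields of (\ref{counter}) are the combinations of $\partial_v$, $B$ and the rotations of $S^2$, and there is no enhanced symmetry.

The theory is artificial, being obtained from a two-derivative theory by a field redefinition that is invertible only perturbatively. But it satisfies all the hypotheses of Theorem 1. So the conclusion of part (ii) cannot be improved to $Z=0$, and weak coupling alone does not imply exact symmetry for equations of higher order. The symmetry is broken here by a mode whose wavelength goes to zero with $\lambda$. Lemma 4 shows that this is necessary: in a bounded set, an exact solution with $Z\ne0$ has $\|Z\|_m/\|Z\|_0\ge C^{-1}|\lambda|^{-1/2}$.

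\subsection{Strongly curved horizons}

Consider pure gravity with $L=f(R)=R(1-\lambda R)^2$ in $D\ge4$. Both $f$ and $f'$ vanish at $R=1/\lambda$, so every metric with this constant scalar curvature is a solution. The metric (\ref{GNC}) has \cite{KLreview}
\be
R=\hat R+2F+2\hn\cdot h-\tfrac32|h|^2 .
\ee
We can therefore choose $\gamma$ and $h$ freely and solve $R=1/\lambda$ for $F$. If $\gamma$ has no Killing fields and $h$ is not exact, the result is a rotating near-horizon solution with neither a rotational Killing field nor enhanced symmetry. Like the horizon of a ``small'' black hole, it has no limit as $\lambda\to0$. We do not claim that it extends to an asymptotically flat spacetime. It does show that the near-horizon equations cannot imply symmetry enhancement in this regime without some non-degeneracy condition, such as the one in Theorem 2.

\section{Discussion}

We have shown that the ansatz underlying the entropy function formalism loses no perturbative solutions of the theories (\ref{action}), in any dimension and for any horizon topology. In particular, every perturbative correction to the near-horizon Kerr or Kerr-Newman geometry is axisymmetric and $SO(2,1)$-invariant. For second order theories the ansatz loses no weakly coupled solutions at all.

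Our results concern the near-horizon fields only. They require a smooth near-horizon limit, but not smoothness of the parent spacetime across the horizon, which higher-derivative terms can spoil \cite{HKRS}. We have not shown that $K$ extends to a Killing field of the parent spacetime.

Two kinds of term that occur in supergravity are not covered: potentials of rank two or more, and Chern-Simons terms involving the Riemann tensor. The former are treated at two-derivative order in \cite{Colling}. The latter do not have a covariant Lagrangian, so the proof of the second equality in Lemma 3 would have to be modified. It would also be interesting to know whether non-symmetric solutions of Lovelock theories branch off at the points where (P2) first fails.

\appendix
\section{Curvature of the near-horizon geometry}

Let $U,U'$ be vector fields on $H$, and identify vectors and 1-forms on $H$ using $\gamma$. Put $p=(d\Gamma-K)/2\Gamma$. The commutators involving $e_\pm$ are
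\be
[e_+,e_-]=Ar\,e_-+K,\qquad[e_+,U]=\tfrac12r^2U(A)e_--r[K,U],\qquad[e_-,U]=0.
\ee
The Koszul formula then gives, in agreement with \cite{KS},
\begin{align}
\nabla_+e_+&=-r(A+u)e_+-\tfrac12r^2\Gamma\hn A,&\nabla_+e_-&=Ar\,e_--\Gamma p,\nonumber\\
\nabla_-e_+&=-\tfrac12(\hn\Gamma+K),&\nabla_-e_-&=0,\label{connection}\\
\nabla_Ue_+&=p(U)e_+-\tfrac12r\sigma(U),&\nabla_Ue_-&=\tfrac1{2\Gamma}(U(\Gamma)+K\cdot U)e_-,\nonumber
\end{align}
and $\nabla_{U'}U=\hn_{U'}U+\frac r{2\Gamma}\sigma(U,U')e_-$. We shall also use
\be
\label{LKp}
\cL_Kp=\tfrac12du+\tfrac1{2\Gamma}\left(uK-\sigma(K)\right).
\ee

\noindent{\it Ricci tensor.} Suppose that $\hn\cdot K=0$, so that ${\rm div}\,e_+=-r(A+u)$. For any vector field $T$, the Ricci identity reads ${\rm Ric}(e_+,T)=I_1(T)-I_2(T)$, where
\[
I_1(T)={\rm div}(\nabla_Te_+)-T({\rm div}\,e_+),\qquad I_2(T)=\nabla_\mu e_+^\nu\nabla_\nu T^\mu .
\]
From (\ref{connection}),
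\begin{align*}
I_1(e_+)&=r^2\left[(A+u)^2-\tfrac1{2\Gamma}\hn\cdot(\Gamma^2\hn A)\right],\\
I_2(e_+)&=r^2\left[(A+u)^2-\Gamma p\cdot\hn A+\tfrac14|\sigma|^2\right],\\
I_1(U)&=r\left[U(A+u)-K(p(U))-(A+u)p(U)-\tfrac1{2\Gamma}\hn\cdot(\Gamma\sigma(U))\right],\\
I_2(U)&=-r\left[(A+u)p(U)+p([K,U])+\tfrac12\sigma^{ab}\hn_aU_b+\tfrac1{2\Gamma}\sigma(U,\hn\Gamma)\right],\\
I_1(e_-)&=A+\tfrac12u-\tfrac12\hn^2\Gamma-\tfrac1{2\Gamma}|\hn\Gamma|^2,\\
I_2(e_-)&=-\tfrac1{2\Gamma}\left(|\hn\Gamma|^2+|K|^2\right).
\end{align*}
Subtracting, and using (\ref{LKp}), we obtain
\begin{align}
R_{++}&=-r^2\left[\tfrac12\hn\cdot(\Gamma\hn A+AK)+\tfrac14|\sigma|^2\right],\label{Rpp}\\
R_{+a}&=r\left[\hn_aA+\tfrac12\left(\hn_au-\Gamma^{-1}uK_a\right)-\tfrac12\hn^b\sigma_{ab}+\tfrac1{2\Gamma}\sigma_{ab}K^b\right],\label{Rpa}\\
R_{+-}&=A+\tfrac12u-\tfrac12\hn^2\Gamma+\tfrac1{2\Gamma}|K|^2.\label{Rpm}
\end{align}
Closely related formulae appear in \cite{DL,Colling,KS}.

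\bigskip
\noindent{\it Components of positive weight.} Now suppose that $\sigma=\beta=\chi=0$. Then (\ref{connection}) and (\ref{LKp}) give
\begin{align}
R(U,U')e_+&=dp(U,U')\,e_+,\\
R(e_+,U)e_+&=r\,w(U)e_++\tfrac12r^2\Gamma\hn_U\hn A+\tfrac14r^2\left[(U(\Gamma)+K\cdot U)\hn A+U(A)(\hn\Gamma+K)\right],
\end{align}
where $w=d(A+u)-\cL_Kp$ is the 1-form (\ref{w}). Hence $R_{+abc}=0$, the component $R_{+-+a}$ equals $r\Gamma w_a$ up to sign, and
\be
\label{Rpapb}
R_{+a+b}=-\tfrac12r^2\left[\Gamma\hn_a\hn_bA+(\hn\Gamma+K)_{(a}\hn_{b)}A\right].
\ee
For the matter fields, $\cD_+\phi=0$ and $\cF_{+a}=0$ by (\ref{mattercomp}). Since $\nabla_Ue_+$ is proportional to $e_+$ and $\nabla_{U'}U$ is tangent to $H$, it follows that $\cD_a\cD_+\phi=0$ and $\cD_a\cF_{+b}=0$. Commuting derivatives gives $\cD_+\cD_a\phi=0$, and the Bianchi identity gives $\cD_+\cF_{ab}=0$. The only matter component of weight one that remains is $\cD_+\cF_{+-}$. Those of weight two are
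\be
\label{mattertwo}
\cD_+\cD_+\phi=\tfrac12r^2\Gamma\,\hn^aA\,\cD_a\phi,\qquad\cD_+\cF_{+a}=\tfrac12r^2\left(\Gamma\,b_{ca}\hn^cA+\psi\hn_aA\right).
\ee

\begin{thebibliography}{99}

\bibitem{sen} A.~Sen, ``Black hole entropy function and the attractor mechanism in higher derivative gravity,'' JHEP {\bf 0509} (2005) 038 [arXiv:hep-th/0506177].

\bibitem{rotatt} D.~Astefanesei, K.~Goldstein, R.~P.~Jena, A.~Sen and S.~P.~Trivedi, ``Rotating attractors,'' JHEP {\bf 0610} (2006) 058 [arXiv:hep-th/0606244].

\bibitem{BH} J.~M.~Bardeen and G.~T.~Horowitz, ``The extreme Kerr throat geometry: A vacuum analog of $AdS_2\times S^2$,'' Phys.\ Rev.\ D {\bf 60} (1999) 104030 [arXiv:hep-th/9905099].

\bibitem{KLR} H.~K.~Kunduri, J.~Lucietti and H.~S.~Reall, ``Near-horizon symmetries of extremal black holes,'' Class.\ Quant.\ Grav.\ {\bf 24} (2007) 4169 [arXiv:0705.4214].

\bibitem{FKLR} P.~Figueras, H.~K.~Kunduri, J.~Lucietti and M.~Rangamani, ``Extremal vacuum black holes in higher dimensions,'' arXiv:0803.2998.

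\bibitem{L12} J.~Lucietti, ``Two remarks on near-horizon geometries,'' arXiv:1209.4042.

\bibitem{DL} M.~Dunajski and J.~Lucietti, ``Intrinsic rigidity of extremal horizons,'' arXiv:2306.17512.

\bibitem{CDKL} A.~Colling, M.~Dunajski, H.~Kunduri and J.~Lucietti, ``New quasi-Einstein metrics on a two-sphere,'' arXiv:2403.04117.

\bibitem{CKL} A.~Colling, D.~Katona and J.~Lucietti, ``Rigidity of the extremal Kerr-Newman horizon,'' Lett.\ Math.\ Phys.\ {\bf 115} (2025) 19 [arXiv:2406.07128].

\bibitem{Colling} A.~Colling, ``Symmetries of extremal horizons,'' arXiv:2512.10200.

\bibitem{KS} W.~Kami\'nski and A.~Szereszewski, ``Geometric origin of intrinsic rigidity for extremal horizons,'' arXiv:2608.30759.

\bibitem{FGP} A.~Fontanella, J.~B.~Gutowski and G.~Papadopoulos, ``Anomaly corrected heterotic horizons,'' arXiv:1605.05635.

\bibitem{GK} B.~L.~Giacchini and I.~Kol\'a\v{r}, ``Rotating near-horizon extreme geometries in quadratic gravity,'' arXiv:2608.09847.

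\bibitem{HIR} S.~Hollands, A.~Ishibashi and H.~S.~Reall, ``A stationary black hole must be axisymmetric in effective field theory,'' arXiv:2212.06554.

\bibitem{KLreview} H.~K.~Kunduri and J.~Lucietti, ``Classification of near-horizon geometries of extremal black holes,'' Living Rev.\ Rel.\ {\bf 16} (2013) 8 [arXiv:1306.2517].

\bibitem{AMS} L.~Andersson, M.~Mars and W.~Simon, ``Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes,'' Adv.\ Theor.\ Math.\ Phys.\ {\bf 12} (2008) 853 [arXiv:0704.2889].

\bibitem{LR} J.~Lucietti and H.~S.~Reall, ``Gravitational instability of an extreme Kerr black hole,'' Phys.\ Rev.\ D {\bf 86} (2012) 104030 [arXiv:1208.1437].

\bibitem{IW} V.~Iyer and R.~M.~Wald, ``Some properties of Noether charge and a proposal for dynamical black hole entropy,'' Phys.\ Rev.\ D {\bf 50} (1994) 846 [arXiv:gr-qc/9403028].

\bibitem{Prabhu} K.~Prabhu, ``The first law of black hole mechanics for fields with internal gauge freedom,'' arXiv:1511.00388.

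\bibitem{HW} S.~Hollands and R.~M.~Wald, ``Stability of black holes and black branes,'' Commun.\ Math.\ Phys.\ {\bf 321} (2013) 629 [arXiv:1201.0463].

\bibitem{PR} G.~Papallo and H.~S.~Reall, ``On the local well-posedness of Lovelock and Horndeski theories,'' Phys.\ Rev.\ D {\bf 96} (2017) 044019 [arXiv:1705.04370].

\bibitem{HKRS} G.~T.~Horowitz, M.~Kolanowski, G.~N.~Remmen and J.~E.~Santos, ``Extremal Kerr black holes as amplifiers of new physics,'' Phys.\ Rev.\ Lett.\ {\bf 131} (2023) 091402 [arXiv:2303.07358].

\end{thebibliography}
\end{document}
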